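\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{thmB}{Theorem \ref{th:bundles}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\iso}{\cong}
\newcommand{\tens}{\otimes}
\newcommand{\un}{\underline{n}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
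\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Homotopy rigidity of linear actions]{Homotopy rigidity of linear actions on homogeneous spaces of the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a proper closed subgroup of $U(n)$, where $n\geq 2$. An $n$-dimensional unitary representation of a compact group gives an action on $U(n)/H$. These actions are called homotopy rigid if an equivariant map between two of them can be a homotopy equivalence only when the representations agree up to a linear character and complex conjugation. We prove that rigidity holds exactly when $H$ has maximal rank, which solves the homotopy rigidity problem of Liulevicius. In particular, it holds for all complex Grassmannians and flag manifolds. We also show that the fiber homotopy type of a flag bundle determines the integral Chern classes of the underlying vector bundle, up to twisting by a line bundle and conjugation.
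\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{se:intro}

Let $H$ be a closed subgroup of $U(n)$ and let $G$ be a compact group. A representation $\alpha\colon G\to U(n)$ makes $G$ act on $U(n)/H$ by left translation. Such an action is called \dfn{linear}, and we denote the resulting $G$-space by $(U(n)/H)_\alpha$. Two representations $\alpha$ and $\beta$ are \dfn{projectively equivalent} if $\beta$ is isomorphic to $\alpha\tens\chi$ or to $\bar\alpha\tens\chi$ for some character $\chi\colon G\to S^1$. Linear actions on $U(n)/H$ are \dfn{homotopy rigid} if, for every $G$, the existence of a $G$-map
\[ f\colon (U(n)/H)_\alpha\longrightarrow (U(n)/H)_\beta \]
that is a homotopy equivalence forces $\alpha$ and $\beta$ to be projectively equivalent. Note that $f$ is not required to have an equivariant homotopy inverse. The problem of deciding which homogeneous spaces are rigid in this sense goes back to Liulevicius \cite{L2}. Our solution has two parts:

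\begin{enumerate}[(1)]
\item We prove rigidity for every proper subgroup $H$ of maximal rank. There are no conditions on $G$ or on dimensions, and $H$ may be disconnected.
\item When $n\geq 2$ and $H$ has smaller rank, we show that rigidity already fails for free actions of finite cyclic groups.
\end{enumerate}

\medskip

We first describe what was known. Linear actions on spheres are far from rigid: the homotopy classification of lens spaces shows this, and Cappell and Shaneson \cite{CS} found non-isomorphic real representations that are even topologically conjugate. Liulevicius discovered that complex projective spaces behave differently, and he extended their rigidity to certain flag manifolds \cite{L1,L2,L3}. The proper connected subgroups of maximal rank in $U(n)$ are the conjugates of the block subgroups $U(n_1)\times\cdots\times U(n_r)$ with $r\geq 2$. Ewing and Liulevicius \cite{EL} proved rigidity for the ``friendly'' subgroups, which have a block of size one. For Grassmannians, Back \cite{B} obtained a rigidity theorem when $G$ is connected, under hypotheses on the dimensions. As far as we know, the case of finite groups acting on general Grassmannians has remained open.

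Here is our main result:

\begin{thmA}
Let $n\geq 2$ and let $H$ be a proper closed subgroup of $U(n)$. Linear actions on $U(n)/H$ are homotopy rigid if and only if $H$ has maximal rank.
\end{thmA}

A block of size one is useful because it gives a tautological line bundle. An equivariant line bundle on a flag manifold is determined, up to a character, by its ordinary first Chern class. So one knows how $f$ acts on such a bundle, and can read off the representation from the relation that the bundle satisfies in equivariant $K$-theory. There is no comparable classification for bundles of higher rank, and we work with their equivariant Chern classes instead. The first half of the proof shows that these classes are preserved up to a twist. This part applies to bundles over any base:

\begin{thmB}
Let $\xi$ and $\eta$ be complex vector bundles of rank $n$ over a connected CW-complex $B$, and fix a flag type $\un=(n_1,\ldots,n_r)$ with $r\geq 2$. The even integral cohomology rings of the flag bundles $F_{\un}(\xi)$ and $F_{\un}(\eta)$ are isomorphic as graded $H^{\ev}(B)$-algebras if and only if there is a line bundle $L$ on $B$ with
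\[ c(\eta)=c(\xi\tens L)\qquad\text{or}\qquad c(\eta)=c(\bar\xi\tens L). \]
In particular, such an $L$ exists if the flag bundles are fiber homotopy equivalent.
\end{thmB}

We prove this by regarding the cohomology of the total space as a deformation of the cohomology of the fiber, a point of view due to Puppe \cite{P}. The linearized problem concerns derivations of negative degree. Over $\Q$ the cohomology of a flag manifold has none \cite{Me,ST}. With torsion coefficients they can exist, and torsion coefficients are exactly what a finite group requires. We solve the linearized problem for an arbitrary coefficient group, by identifying the relevant cokernel with a ring that classifies factorizations of $z^n$ into two polynomials with a common root.

Theorem~\ref{th:bundles} does not finish the job, because Chern classes do not determine a representation. For example, if $\sigma$ is the character of order two of the cyclic group $C_4$ then $\sigma\oplus\sigma$ has trivial Chern classes. The second half of the proof uses fixed points. We restrict to the fixed set of a subgroup of prime order, which is a union of products of smaller flag manifolds, and we induct on $n$. At first the inductive hypothesis is only available modulo the prime. A nilpotence argument and the hard Lefschetz theorem lift it to the integers. Apart from textbook material, the proof relies on one earlier result: Hoffman's theorem on endomorphisms of the cohomology of a Grassmannian, recalled as Theorem~\ref{th:hoffman}.

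\begin{remark}
Two recent papers study related questions. Mandal \cite{Ma} shows that complex flag manifolds are distinguished from one another by their rational cohomology rings. Basu and Thandar \cite{BT} prove formality results for the diagrams of algebras associated to linear actions on projective spaces, Grassmannians and flag manifolds. Neither is needed here.
\end{remark}

\subsection{Notational conventions}
Cohomology has integer coefficients unless stated otherwise, and $H^*_G$ is Borel cohomology. A \dfn{graded ring} is a commutative ring $\Lambda=\bigoplus_{s\geq 0}\Lambda^s$ with $\Lambda^0=\Z$. We call $s$ the \dfn{weight} and write $\Lambda^+$ for the ideal of elements of positive weight. The even cohomology $H^{\ev}(B)$ of a connected space is graded by giving $H^{2s}(B)$ weight $s$.

The variable $z$ has weight one, and a monic polynomial of degree $k$ over a graded ring is always assumed homogeneous of weight $k$. A prime on a polynomial denotes $d/dz$. The \dfn{Chern polynomial} of a bundle of rank $k$ is $P_E(z)=\sum_i c_i(E)z^{k-i}$, so that $P_{E\tens L}(z)=P_E(z+c_1(L))$ for a line bundle $L$. The equivariant versions are written $c_i^G(E)$ and $P^G_E$. For a compact Lie group $G$ we use $c_1^G$ to identify $\Hom(G,S^1)$ with $H^2(BG)$.

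\section{Background}
\label{se:background}

This section sets up an algebraic description of the cohomology of flag bundles. It then collects the non-equivariant facts that we need about maps between flag manifolds.

\subsection{Flag manifolds}
Let $V$ be a Hermitian vector space of dimension $n$, and let $\un=(n_1,\ldots,n_r)$ be a list of positive integers with sum $n$. The flag manifold $F_{\un}(V)$ is the space of orthogonal decompositions $V=E_1\oplus\cdots\oplus E_r$ with $\dim E_j=n_j$. We also write $E_j$ for the tautological bundles. Two cases have their own names: the Grassmannian $\Gr_k(V)$, with bundles $E$ and $E^\perp$, and the full flag manifold $\Fl(V)$, with line bundles $L_1,\ldots,L_n$.

By \cite{BdS} the spaces $F_{\un}(\C^n)$ are the quotients of $U(n)$ by its connected subgroups of maximal rank. The linear actions on them are the $G$-spaces $F_{\un}(V)$, for $V$ a unitary representation.

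A \dfn{symmetry} of $F_{\un}(\C^n)$ is a permutation of summands of equal dimension, possibly followed by complex conjugation. For any representation $W$, a symmetry is a $G$-diffeomorphism from $F_{\un}(W)$ to either $F_{\un}(W)$ or $F_{\un}(\bar W)$. The same holds fiberwise for the flag bundles of a vector bundle.

\subsection{Factorization algebras}
\label{se:factor}
Let $\Lambda$ be a graded ring and let $P\in\Lambda[z]$ be monic of degree $n$. Define
\[ \Lambda\langle P;n_1,\ldots,n_r\rangle \]
to be the universal $\Lambda$-algebra over which $P$ is given a factorization $P=a_1\cdots a_r$ with $a_j$ monic of degree $n_j$. Its generators are the coefficients of the $a_j$, and its relations are the coefficients of $P-a_1\cdots a_r$. Here we allow $n_j=0$.

We say that a graded ring $R$ is a \dfn{free extension} of a graded subring $R_0$ if it has a finite homogeneous $R_0$-basis $y_0=1,y_1,y_2,\ldots$. The $y_i$ with $i>0$ then have positive weight. We will use the following standard facts (see \cite{Bo}):

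\begin{enumerate}[(a)]
\item $\Lambda\langle P;\un\rangle$ is a free extension of $\Lambda$, and the weights of a basis are counted by the Gaussian multinomial coefficient. Indeed, it is obtained by base change from the extension $H^*(BU(n))\subseteq H^*(BU(n_1)\times\cdots\times BU(n_r))$.
\item For a vector bundle $\xi$ over a connected base $B$ one has
\[ H^{\ev}(F_{\un}(\xi))=H^{\ev}(B)\langle P_\xi;\un\rangle,\qquad a_j=P_{E_j}. \]
\end{enumerate}
In particular $H^{\ev}_G(F_{\un}(V))=\Lambda\langle P^G_V;\un\rangle$ with $\Lambda=H^{\ev}(BG)$, and reducing modulo $\Lambda^+$ gives the ordinary cohomology. It follows from (a) that $\Lambda\langle P;\un\rangle$ is a free extension of $\Lambda\langle P;n_j,n-n_j\rangle$ for each $j$.

\subsection{Classes of degree two}
The \dfn{height} of a class $u\in H^2(X;\Q)$ is the largest $h\geq 0$ with $u^h\neq 0$. Heights in flag manifolds were computed in \cite{BHH}.

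\begin{lemma}
\label{le:height}
Let $X$ be a product of flag manifolds, and let $u=\sum u_jc_1(E_j)$, where the sum runs over the tautological bundles of all the factors and $u_j\in\Q$. The height of $u$ is $\sum n_in_j$, taken over the unordered pairs $\{i,j\}$ that belong to the same factor and have $u_i\neq u_j$.
\end{lemma}

\begin{proof}
In each factor, merge the summands that have equal coefficients. This gives a map $X\to X'$ to a product of flag manifolds whose complex dimension is the stated sum. The map is injective on cohomology and $u$ comes from $X'$. There $u$ is a K\"ahler class, for the complex structure obtained by ordering the summands of each factor according to their coefficients.
\end{proof}

For the rest of the section let $A=H^*(\Gr_k(\C^n))$ with $0<k<n$, and write $c_1=c_1(E)$. The next lemma says that $c_1$ locates $A$ inside any free extension. It is an elementary case of the way in which de Cataldo and Migliorini \cite{dCM} recover the perverse filtration of a map from an ample class on the target.

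\begin{lemma}
\label{le:lefschetz}
Let $R$ be a free extension of $A$, and let $\phi\colon A\to R$ be a homomorphism of graded rings with $\phi(c_1)=c_1$. Then $\phi(A)\subseteq A$.
\end{lemma}

\begin{proof}
Write $\phi(x)=\sum_i\phi_i(x)y_i$. Each $\phi_i\colon A\to A$ commutes with multiplication by $c_1$, and for $i>0$ it lowers weights by some $e\geq 1$. We must show that such a $\phi_i$ is zero. Since $A$ is torsion-free we may tensor with $\Q$.

Put $N=k(n-k)$. By the hard Lefschetz theorem, $A\tens\Q$ is generated over $\Q[c_1]$ by classes $x$ of some weight $d\leq N/2$ satisfying $c_1^{N-2d+1}x=0$. For such an $x$, the class $\phi_i(x)$ has weight $d-e$ and is killed by $c_1^{N-2d+1}$. But $N-2d+1\leq N-2(d-e)$, so this power of $c_1$ is injective in weight $d-e$. Hence $\phi_i(x)=0$.
\end{proof}

\subsection{Normalizing a homotopy equivalence}
We use the following theorem from \cite{H}.

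\begin{thm}[Hoffman]
\label{th:hoffman}
Let $\phi$ be a graded ring endomorphism of $A\tens\Q$ with $\phi(c_1)=\epsilon c_1$, where $\epsilon\neq 0$. Then either $\phi(c_i(E))=\epsilon^ic_i(E)$ for all $i$, or else $n=2k$ and $\phi(c_i(E))=(-\epsilon)^ic_i(E^\perp)$ for all $i$.
\end{thm}

Automorphisms of the cohomology of other flag manifolds were studied by Hoffman and Homer \cite{HH}, and the use of heights to control $H^2$ goes back to \cite{BHH,HH}. We only need to control one of the tautological bundles.

\begin{prop}
\label{pr:normalize}
Let $r\geq 2$ and let $\phi$ be an automorphism of the graded ring $H^*(F_{\un}(\C^n))$. There exist a symmetry $\gamma$ and an index $j$ such that $\phi\circ\gamma^*$ fixes the total Chern class $c(E_j)$.
\end{prop}

\begin{proof}
If $r=2$ then $\phi(c_1)=\pm c_1$, and Theorem~\ref{th:hoffman} says that $\phi$ is induced by a symmetry. So assume $r\geq 3$.

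Identify $H^2(F_{\un}(\C^n);\Q)$ with $\Q^r/\Q(1,\ldots,1)$ using the classes $c_1(E_j)$. By Lemma~\ref{le:height}, the classes of less than maximal height form the union of the hyperplanes $u_i=u_j$, and at a generic point of such a hyperplane the height drops by $n_in_j$. So $\phi$ permutes these hyperplanes and preserves the numbers $n_in_j$.

Regard the hyperplanes as the edges of the complete graph on $\{1,\ldots,r\}$. Three of them meet in codimension two exactly when they form a triangle. Our permutation of the edges therefore preserves triangles, and hence also adjacency. The stars of the vertices are the sets of $r-1$ pairwise adjacent edges that contain no triangle, so the permutation comes from a permutation of the vertices. This preserves the sizes $n_i$, because $n_i^2=(n_in_j)(n_in_l)/(n_jn_l)$ for distinct $i$, $j$, $l$.

After composing with a symmetry we can thus assume that $\phi$ preserves each hyperplane. Every linear form $u_i-u_j$ is then an eigenvector for the transpose of $\phi$, and the linear relations given by the triangles force all of the eigenvalues to agree. So $\phi$ acts on $H^2$ by a scalar, which must be $\pm 1$. Composing with complex conjugation if necessary makes it $1$.

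Now choose $j$ with $k=n_j$ minimal, so that $2k<n$. The cohomology ring is a free extension of the subring $A$ generated by the Chern classes of $E_j$. By Lemma~\ref{le:lefschetz} the map $\phi$ restricts to an endomorphism of $A$, and by Theorem~\ref{th:hoffman} this endomorphism is the identity.
\end{proof}

\section{Deformations of the cohomology of a Grassmannian}
\label{se:deform}

In this section we show that the only way to perturb a universal factorization $P=ab$, keeping it fixed modulo $\Lambda^+$ and keeping the product defined over $\Lambda$, is to translate the variable. Throughout, $k$ and $m$ are positive integers with $k+m=n$.

\subsection{The linearized equation}
Write $A=\Z\langle z^n;k,m\rangle$, with universal factorization $z^n=ab$. Define
\[ S=A[w]/(a(w)),\qquad C=S/(b(w)),\qquad D=\Z[w]/(w^n,nw^{n-1}), \]
where $w$ has weight one. The ring $S$ is a free $A$-module on $1,w,\ldots,w^{k-1}$. Additively, $D$ has one copy of $\Z$ in each of the weights $0,\ldots,n-2$ and one copy of $\Z/n$ in weight $n-1$.

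\begin{lemma}
\label{le:coker}
The ring $C$ is a free extension of $D$. Multiplication by $b(w)$ is injective on $S^d$ for all $d<k$.
\end{lemma}

\begin{proof}
A ring homomorphism out of $C$ is the same as an element $w$ together with a factorization $z^n=ab$ in which both factors vanish at $w$. Equivalently, it is a factorization $z^n=(z-w)^2a_1b_1$ with $a_1$ and $b_1$ monic of degrees $k-1$ and $m-1$. Now $(z-w)^2$ divides $z^n$ exactly when $w^n=nw^{n-1}=0$. If $Q\in D[z]$ denotes the quotient, we conclude that
\[ C\iso D\langle Q;k-1,m-1\rangle. \]
This proves the first statement.

For a graded abelian group $X$ put $h_X=\sum_d\operatorname{rank}(X^d)q^d$, and let $[j]=(1-q^j)/(1-q)$. By fact (a) of Section~\ref{se:factor} we have
\[ h_S=[k]\qbinom{n}{k},\qquad h_C=[n-1]\qbinom{n-2}{k-1}. \]
The identity $[k][m]\qbinom{n}{k}=[n][n-1]\qbinom{n-2}{k-1}$ gives $(1-q^m)h_S=(1-q^n)h_C$. Let $K\subseteq S$ be the kernel of multiplication by $b(w)$. Since $b(w)$ has weight $m$,
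\[ q^mh_K=h_C-(1-q^m)h_S=q^nh_C. \]
So $h_K$ is divisible by $q^k$. As $K$ is torsion-free, it vanishes in weights less than $k$.
\end{proof}

In the next statement the coefficient group $M$ is given weight zero.

\begin{prop}
\label{pr:linear}
Let $M$ be an abelian group, let $c\in M$, and let $s\geq 1$. Suppose that $\dot a,\dot b\in M\tens A[z]$ have weights $k-s$ and $m-s$ and satisfy
\begin{equation}
\label{eq:linear}
\dot a\,b+a\,\dot b=c\tens z^{n-s},
\end{equation}
where the right side is read as zero if $s>n$.
\begin{enumerate}[(i)]
\item If $s\geq 2$ then $\dot a=\dot b=0$.
\item If $s=1$ then $\dot a=t\tens a'$ and $\dot b=t\tens b'$ for some $t\in M$.
\end{enumerate}
\end{prop}

\begin{proof}
If $s>n$ the weights of $\dot a$ and $\dot b$ are negative, so assume $s\leq n$. Setting $z=w$ in (\ref{eq:linear}) shows that $c\tens w^{n-s}$ is zero in $M\tens C$. Since $D$ is an additive summand of $C$, it is zero in $M\tens D$. For $s\geq 2$ this says $c=0$. For $s=1$ it says $c=nt_0$ for some $t_0\in M$. Because $a'b+ab'=nz^{n-1}$, we can then subtract $(t_0\tens a',t_0\tens b')$ from $(\dot a,\dot b)$. So in both cases we may assume $c=0$.

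The polynomial $\dot a$ has degree less than $k$ in $z$, so it is determined by the element $\dot a(w)\in M\tens S^{k-s}$. This element is killed by $b(w)$. Lemma~\ref{le:coker} gives a free resolution of abelian groups
\[ 0\longrightarrow S^{k-s}\xrightarrow{\ b(w)\ }S^{n-s}\longrightarrow C^{n-s}\longrightarrow 0, \]
and so the kernel of $b(w)$ on $M\tens S^{k-s}$ is $\Tor(M,C^{n-s})$.

If $s\geq 2$ then $C^{n-s}$ is free abelian, by Lemma~\ref{le:coker} and the description of $D$. Hence $\dot a=0$. Then $a\dot b=0$, and $\dot b=0$ because $a$ is monic.

If $s=1$ then the torsion subgroup of $C^{n-1}$ is cyclic of order $n$, generated by $w^{n-1}$. In $S$ we have $a'(w)b(w)=nw^{n-1}$. Comparing our resolution with the standard resolution of $\Z/n$ shows that the kernel consists of the elements $t\tens a'(w)$ with $nt=0$. Thus $\dot a=t\tens a'$ for such a $t$. It follows that $a\dot b=-t\tens a'b=t\tens ab'$, and so $\dot b=t\tens b'$.
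\end{proof}

\begin{remark}
The last case of the proof does occur. When $k=1$ and a prime $p$ divides $n$, it gives the derivation $d/dx$ of $H^*(\C P^{n-1};\F_p)=\F_p[x]/(x^n)$.
\end{remark}

\subsection{Translations}
Now let $\Lambda$ be any graded ring and let $P\in\Lambda[z]$ be monic of degree $n$. Let $P=ab$ be the universal factorization over $\Lambda\langle P;k,m\rangle$, and let $R$ be a free extension of that ring. We first record that a translation of $a$ cannot be hidden by factors defined over $\Lambda$.

\begin{lemma}
\label{le:unique}
Let $t\in\Lambda^1$, and let $Q,\tilde Q\in\Lambda[z]$ be monic. If $a(z+t)\tilde Q(z)=a(z)Q(z)$ in $R[z]$, then $t=0$.
\end{lemma}

\begin{proof}
Write $c_i$, $q_i$ and $\tilde q_i$ for the coefficients of weight $i$ in $a$, $Q$ and $\tilde Q$, taken to be zero when $i$ exceeds the degree. The coefficients of weights one and two in $a(z+t)$ are
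\[ c_1+kt\qquad\text{and}\qquad c_2+(k-1)tc_1+\tbinom{k}{2}t^2. \]
In weight one our equation gives $\tilde q_1-q_1=-kt$. In weight two it shows that the element
\[ \bigl((k-1)t+\tilde q_1-q_1\bigr)c_1=-tc_1 \]
lies in $\Lambda$. But $1$ and $c_1$ are part of a $\Lambda$-basis of $\Lambda\langle P;k,m\rangle$, since they reduce to generators of $A^0$ and $A^1$. So $t=0$.
\end{proof}

\begin{thm}
\label{th:translate}
Let $\tilde a,\tilde b\in R[z]$ be monic of degrees $k$ and $m$. Suppose that $\tilde P=\tilde a\tilde b$ lies in $\Lambda[z]$ and that $\tilde a\equiv a$ modulo $\Lambda^+R$. Then there is a unique $t\in\Lambda^1$ with $\tilde a(z)=a(z+t)$. For this $t$ one also has $\tilde b(z)=b(z+t)$ and $\tilde P(z)=P(z+t)$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma~\ref{le:unique}. For existence, filter $R$ by the ideals $I_s=\Lambda^{\geq s}R$. If $y_0=1,y_1,\ldots$ is a basis of $R$ over $\Lambda\langle P;k,m\rangle$, then
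\[ I_s/I_{s+1}\iso\bigoplus_i(\Lambda^s\tens A)\,y_i. \]
Modulo $I_1$ we have $\tilde a\equiv a$ and $\tilde a\tilde b\equiv z^n\equiv ab$, so also $\tilde b\equiv b$.

Suppose that $\tilde a\equiv a$ and $\tilde b\equiv b$ modulo $I_s$, for some $s\geq 1$. Modulo $I_{s+1}$ write
\[ \tilde a-a\equiv\sum_i\dot a_iy_i,\qquad \tilde b-b\equiv\sum_i\dot b_iy_i, \]
with $\dot a_i,\dot b_i\in\Lambda^s\tens A[z]$. The coefficients of $\tilde P-P$ lie in $\Lambda\cap I_s$, so $\tilde P-P\equiv cz^{n-s}$ modulo $I_{s+1}$ for some $c\in\Lambda^s$ (and $\tilde P=P$ if $s>n$). Since $I_s^2\subseteq I_{s+1}$, expanding $\tilde a\tilde b-ab$ gives
\[ \dot a_0b+a\dot b_0=c\tens z^{n-s},\qquad \dot a_ib+a\dot b_i=0\quad\text{for $i>0$}. \]
The $i$th equation is an instance of (\ref{eq:linear}) with $M=\Lambda^s$ and with $s$ increased by the weight of $y_i$. So Proposition~\ref{pr:linear} shows that $\dot a_i=\dot b_i=0$ for $i>0$. If $s\geq 2$ the same holds for $i=0$, and our congruences hold modulo $I_{s+1}$.

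If $s=1$ we instead find $t\in\Lambda^1$ with $\tilde a\equiv a+ta'$ and $\tilde b\equiv b+tb'$ modulo $I_2$. The polynomials $\tilde a(z-t)$ and $\tilde b(z-t)$ again satisfy the hypotheses of the theorem, and they are congruent to $a$ and $b$ modulo $I_2$. By induction they are congruent to $a$ and $b$ modulo every $I_s$. Their coefficients have weight at most $n$, so they are equal to $a$ and $b$.
\end{proof}

\subsection{Flag bundles}
We can now prove the second theorem from the introduction.

\begin{thm}
\label{th:bundles}
Let $\xi$ and $\eta$ be complex vector bundles of rank $n$ over a connected CW-complex $B$, and fix a flag type $\un=(n_1,\ldots,n_r)$ with $r\geq 2$. The even integral cohomology rings of the flag bundles $F_{\un}(\xi)$ and $F_{\un}(\eta)$ are isomorphic as graded $H^{\ev}(B)$-algebras if and only if there is a line bundle $L$ on $B$ with
\[ c(\eta)=c(\xi\tens L)\qquad\text{or}\qquad c(\eta)=c(\bar\xi\tens L). \]
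In particular, such an $L$ exists if the flag bundles are fiber homotopy equivalent.
\end{thm}

\begin{proof}
The bundles $\xi$, $\xi\tens L$ and $\bar\xi\tens L$ have isomorphic flag bundles, and the cohomology algebra of a flag bundle depends only on the Chern classes. So the condition is sufficient.

Conversely, put $\Lambda=H^{\ev}(B)$ and let $\phi\colon\Lambda\langle P_\eta;\un\rangle\to\Lambda\langle P_\xi;\un\rangle$ be an isomorphism. Modulo $\Lambda^+$ it is an automorphism of $H^*(F_{\un}(\C^n))$. By Proposition~\ref{pr:normalize} we can compose with a symmetry, possibly replacing $\eta$ by $\bar\eta$, so that $\phi(a_j)\equiv a_j$ modulo $\Lambda^+$ for some $j$. Apply Theorem~\ref{th:translate} with $R=\Lambda\langle P_\xi;\un\rangle$, $\tilde a=\phi(a_j)$ and $\tilde b=\prod_{i\neq j}\phi(a_i)$. It gives $P_\eta(z)=P_\xi(z+t)$ for some $t\in H^2(B)$, and $t$ is the first Chern class of a line bundle.
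\end{proof}

\section{Recovering the representation}
\label{se:recover}

In this section we pass from Chern classes to isomorphism classes of representations. For the sake of the induction we prove a statement about subbundles on the full flag manifold, in which no homotopy equivalence appears.

\begin{thm}
\label{th:subbundle}
Let $G$ be a compact Lie group, let $V$ and $W$ be unitary representations of dimension $n$, and let $0<k<n$. On $Y=\Fl(V)$ put $E=L_1\oplus\cdots\oplus L_k$. Suppose that $\tE\subseteq Y\times W$ is a $G$-invariant subbundle of rank $k$ whose ordinary Chern classes equal those of $E$. Then there is a unique character $\chi$ of $G$ with $P^G_{\tE}=P^G_{E\tens\chi}$, and for this character $W\iso V\tens\chi$.
\end{thm}

The proof takes up the rest of the section and is by induction on $n$. So we assume the theorem in all smaller dimensions, which is no assumption at all when $n=2$.

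\subsection{Reduction to cyclic groups}
Apply Theorem~\ref{th:translate} with $\Lambda=H^{\ev}(BG)$ and $R=H^{\ev}_G(Y)$, taking for $\tilde a$ and $\tilde b$ the equivariant Chern polynomials of $\tE$ and of its complement in $W$. This gives the existence and uniqueness of $\chi$. After tensoring $W$ and $\tE$ with $\chi^{-1}$, we have
\begin{equation}
\label{eq:equal}
P^G_{\tE}=P^G_E\qquad\text{and}\qquad P^G_W=P^G_V,
\end{equation}
and we must prove that $V\iso W$. These equations persist on restriction to closed subgroups. Representations are determined by their characters, and elements of finite order are dense in $G$. So we may assume that $G$ is finite cyclic.

Let $Z\subseteq G$ be the subgroup that acts by scalars on both $V$ and $W$, say through the characters $\lambda$ and $\mu$. It acts trivially on $Y$, so $P^Z_E(z)=P_E(z+\lambda)$ and $P^Z_{\tE}(z)=P_E(z+\mu)$. By (\ref{eq:equal}) and Lemma~\ref{le:unique} we get $\lambda=\mu$. Extend $\lambda$ to a character of $G$ and tensor $V$, $W$, $E$ and $\tE$ with its inverse. Then $Z$ acts trivially on everything.

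The first statement of the theorem, applied to $G/Z$, now gives a character of $G/Z$. Its pullback to $G$ is trivial by uniqueness, so it is itself trivial. Thus (\ref{eq:equal}) holds for $G/Z$, and we may assume that $Z=1$. We may also assume $G\neq 1$. From now on $\Lambda=H^{\ev}(BG)$ refers to this cyclic group.

\subsection{The fixed set of a subgroup of prime order}
\label{se:fixed}
Let $C_p\subseteq G$ have prime order $p$. The ring $H^{\ev}(BC_p)/p$ is $\F_p[\tau]$, and the characters of $C_p$ are the classes $i\tau$ for $i\in\F_p$. Let
\[ V=\bigoplus_i V_i,\qquad W=\bigoplus_i W_i \]
be the isotypic decompositions under $C_p$. The summands are representations of $G$. By (\ref{eq:equal}) and unique factorization in $\F_p[\tau,z]$, the spaces $V_i$ and $W_i$ have the same dimension $d_i$. We discard the indices with $d_i=0$. At least two indices remain because $Z=1$, and so every $d_i$ is less than $n$.

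Call a tuple $(k_i)$ \dfn{admissible} if $0\leq k_i\leq d_i$ and $\sum k_i=k$. Given such a tuple, assign an index $i(\nu)$ to each $\nu\in\{1,\ldots,n\}$ so that $i$ is used $d_i$ times in all and $k_i$ times among $1,\ldots,k$. Define
\[ Y_0=\{(L_1,\ldots,L_n)\in Y\mid L_\nu\subseteq V_{i(\nu)}\text{ for all $\nu$}\}\iso\prod_i\Fl(V_i). \]
This space is connected, $G$-invariant, and fixed pointwise by $C_p$. Over it our two bundles split into $C_p$-isotypic parts,
\[ E=\bigoplus_iE_i,\qquad \tE=\bigoplus_i\tE_i. \]
Here $E_i\subseteq Y_0\times V_i$ is the sum of the first $k_i$ lines of the $i$th factor, and $\tE_i$ is a $G$-invariant subbundle of $Y_0\times W_i$. We compare $\tE_i$ with $E_i$ in three stages: modulo $p$, integrally, and equivariantly.

\begin{lemma}
\label{le:modp}
The bundle $\tE_i$ has rank $k_i$, and $c(\tE_i)=c(E_i)$ in $H^*(Y_0;\F_p)$.
\end{lemma}

\begin{proof}
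Restrict (\ref{eq:equal}) to $H^{\ev}_{C_p}(Y_0)/p=H^*(Y_0;\F_p)[\tau]$ and then set $\tau=1$. This gives
\[ \prod_iP_{\tE_i}(z+i)=\prod_iP_{E_i}(z+i) \]
as polynomials over the local ring $H^*(Y_0;\F_p)$, whose maximal ideal is nilpotent. Modulo that ideal the $i$th factor on each side is a power of $z+i$, so the ranks agree. It also follows that $P_{E_i}(z+i)$ and $P_{\tE_j}(z+j)$ generate the unit ideal when $j\neq i$. Therefore $P_{E_i}(z+i)$ divides $P_{\tE_i}(z+i)$. Both are monic of degree $k_i$, so they are equal.
\end{proof}

Call an index $i$ \dfn{mixed} if $0<k_i<d_i$. For the other indices, the pair $(E_i,\tE_i)$ is either $(0,0)$ or $(Y_0\times V_i,Y_0\times W_i)$.

\begin{lemma}
\label{le:integral}
For every $i$ one has $c(\tE_i)=c(E_i)$ in $H^*(Y_0)$.
\end{lemma}

\begin{proof}
Only the mixed indices need an argument. The group $H^2(Y_0)$ is generated by the classes $c_1(L_\nu)$, with one relation for each factor saying that their sum over that factor is zero. Let $i$ be mixed and write $c_1(\tE_i)=\sum u_\nu c_1(L_\nu)$ with $u_\nu\in\Z$. The differences $u_\nu-u_{\nu'}$ within a factor are well-defined.

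By Lemma~\ref{le:modp}, we have $u_\nu-u_{\nu'}\equiv 1$ modulo $p$ whenever $i(\nu)=i(\nu')=i$ and $\nu\leq k<\nu'$. This already gives $k_i(d_i-k_i)$ pairs with different coefficients. On the other hand, $\tE_i$ is pulled back along a map $Y_0\to\Gr_{k_i}(W_i)$, so the height of $c_1(\tE_i)$ is at most $k_i(d_i-k_i)$. By Lemma~\ref{le:height}, all other pairs within a factor must have equal coefficients. In other words, $c_1(\tE_i)$ is a multiple of $c_1(E_i)$. The classes $c_1(E_i)$ come from different factors of $Y_0$, and $\sum c_1(\tE_i)=\sum c_1(E_i)$. Hence $c_1(\tE_i)=c_1(E_i)$ for every $i$.

The ring $H^*(Y_0)$ is a free extension of the copy of $H^*(\Gr_{k_i}(\C^{d_i}))$ generated by the Chern classes of $E_i$. Apply Lemma~\ref{le:lefschetz} to the homomorphism induced by $Y_0\to\Gr_{k_i}(W_i)$. It shows that $c(\tE_i)$ lies in this subring, and so is pulled back from the $i$th factor of $Y_0$. This holds for every mixed index. Restricting the equation $\prod_jc(\tE_j)=\prod_jc(E_j)$ to the $i$th factor now gives $c(\tE_i)=c(E_i)$.
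\end{proof}

\begin{lemma}
\label{le:equivariant}
If $i$ is mixed then $P^G_{\tE_i}=P^G_{E_i}$ on $Y_0$, and $V_i\iso W_i$ as representations of $G$.
\end{lemma}

\begin{proof}
For each mixed $j$, the ring $H^{\ev}_G(Y_0)$ is a free extension of $H^{\ev}_G(\Gr_{k_j}(V_j))$. By Lemma~\ref{le:integral} and Theorem~\ref{th:translate} there is a class $t_j\in\Lambda^1$ such that
\[ P^G_{\tE_j}(z)=P^G_{E_j}(z+t_j). \]

Since $G$ is abelian, it fixes a point of each $\Fl(V_j)$. Choosing such a point for every $j\neq i$ gives a $G$-invariant copy of $\Fl(V_i)$ inside $Y_0$. On this copy the polynomials $P^G_{E_j}$ with $j\neq i$ lie in $\Lambda[z]$. So do the $P^G_{\tE_j}$, since each of them is $1$, or $P^G_{W_j}$, or a translate of $P^G_{E_j}$. Equation (\ref{eq:equal}) therefore restricts to
\[ P^G_{E_i}(z+t_i)\,\tilde Q(z)=P^G_{E_i}(z)\,Q(z) \]
with $Q,\tilde Q\in\Lambda[z]$ monic. Lemma~\ref{le:unique} gives $t_i=0$, which is the first claim.

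The restriction of $\tE_i$ to $\Fl(V_i)$ now satisfies the hypotheses of Theorem~\ref{th:subbundle} in dimension $d_i<n$, and the associated character is trivial. So $V_i\iso W_i$ by induction.
\end{proof}

\subsection{Completing the induction}
It remains to vary the admissible tuple and to deal with the one-dimensional summands.

\begin{proof}[Proof of Theorem~\ref{th:subbundle}]
Admissible tuples arise by choosing $k$ out of $n$ objects, of which $d_i$ have type $i$. Since $0<k<n$, we can include any given object while excluding any other. So if $d_i\geq 2$ there is a tuple for which $i$ is mixed, and $V_i\iso W_i$ by Lemma~\ref{le:equivariant}.

Put $v_i=c_1^G(V_i)$ and $\delta_i=c_1^G(W_i)-v_i$. Then $\delta_i=0$ when $d_i\geq 2$, and the proof will be complete once we know that $\delta_i=0$ when $d_i=1$ as well. For every admissible tuple and every $i$ we have
\[ c_1^G(\tE_i)-c_1^G(E_i)=k_i\delta_i. \]
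Indeed, this is clear if $d_i=1$, and if $d_i\geq 2$ both sides vanish, by Lemma~\ref{le:equivariant} or because $V_i\iso W_i$. Summing over $i$ and using (\ref{eq:equal}) gives $\sum k_i\delta_i=0$. For any $i\neq j$ there are two admissible tuples that differ by moving one unit from $k_i$ to $k_j$. So all of the $\delta_i$ are equal to a single class $\delta$.

If some $d_i$ is at least $2$, then $\delta=0$ and we are done. The prime $p$ was arbitrary, so the only remaining case is that \emph{every} subgroup of prime order in $G$ acts on $V$ with $n$ distinct characters. Fix one such subgroup and keep the above notation. Each $Y_0$ is now a point, and (\ref{eq:equal}) says that
\[ \prod_{i\in J}(z+v_i+\delta)=\prod_{i\in J}(z+v_i) \]
for every set $J$ of $k$ indices. Take two such sets of the form $J_0\cup\{i\}$ and $J_0\cup\{j\}$ with $i\neq j$. Cross-multiplying and cancelling monic factors gives
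\[ (z+v_i+\delta)(z+v_j)=(z+v_j+\delta)(z+v_i), \]
that is, $\delta(v_j-v_i)=0$. The character $v_j-v_i$ is nontrivial on every subgroup of prime order, so it generates $H^2(BG)$. For a finite cyclic group, multiplication by such a generator is an isomorphism $H^2(BG)\to H^4(BG)$. Hence $\delta=0$.
\end{proof}

\section{Rigidity of linear actions}
\label{se:rigidity}

We now return to the spaces $U(n)/H$ and prove the classification.

\begin{thm}
\label{th:main}
Let $n\geq 2$ and let $H$ be a proper closed subgroup of $U(n)$. Linear actions on $U(n)/H$ are homotopy rigid if and only if $H$ has maximal rank.
\end{thm}

The two directions are Propositions~\ref{pr:maximal} and~\ref{pr:lower}.

\subsection{The case of maximal rank}
Here several natural ways of comparing linear actions turn out to coincide.

\begin{prop}
\label{pr:maximal}
Let $H$ be a proper closed subgroup of maximal rank in $U(n)$, and put $X=U(n)/H$. For representations $\alpha,\beta\colon G\to U(n)$ the following are equivalent:
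\begin{enumerate}[(i)]
\item $\alpha$ and $\beta$ are projectively equivalent;
\item $X_\alpha$ and $X_\beta$ are equivariantly diffeomorphic;
\item there is a $G$-map $f\colon X_\alpha\to X_\beta$ that is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
After conjugating, $H$ is generated by a block subgroup $H_0=U(n_1)\times\cdots\times U(n_r)$ with $r\geq 2$ and by some permutation matrices. So $H$ contains the scalars and is stable under complex conjugation. This shows that (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). By continuity, $f$ is equivariant for the closure of the image of $(\alpha,\beta)\colon G\to U(n)\times U(n)$. So we may assume that $G$ is a compact Lie group.

Next we reduce to the case $H=H_0$. The flag manifold $\hat X=U(n)/H_0$ is the universal cover of $X$, so $f$ lifts to a homotopy equivalence $\hat f\colon\hat X\to\hat X$. For $g\in G$, the maps $\hat f\circ\alpha(g)$ and $\beta(g)\circ\hat f$ cover the same map and therefore differ by a deck transformation $\rho$. Since $U(n)$ is connected, $\alpha(g)$ and $\beta(g)$ act trivially on $H^*(\hat X)$, and hence so does $\rho$. The Lefschetz number of $\rho$ is then the Euler characteristic of $\hat X$, which is positive. So $\rho$ has a fixed point and must be the identity. Thus $\hat f$ is a $G$-map.

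We now have a $G$-map $f\colon F_{\un}(V)\to F_{\un}(W)$ that is a homotopy equivalence, where $V$ and $W$ are the representations given by $\alpha$ and $\beta$. By Proposition~\ref{pr:normalize} we can follow $f$ by a symmetry, possibly replacing $W$ by $\bar W$, so that $c(f^*E_j)=c(E_j)$ for some $j$. Put $k=n_j$, and let $\pi\colon\Fl(V)\to F_{\un}(V)$ be a $G$-map that groups the lines into summands in such a way that $\pi^*E_j=L_1\oplus\cdots\oplus L_k$. Then $\tE=\pi^*f^*E_j$ satisfies the hypotheses of Theorem~\ref{th:subbundle}, and so $W\iso V\tens\chi$.
\end{proof}

The proof did not need the original group $G$ to be compact. Taking $G=\Z$, we see that if two unitary matrices induce topologically conjugate homeomorphisms of $\Gr_k(\C^n)$, with $0<k<n$, then they are conjugate up to a scalar and complex conjugation. The result also extends to projective representations:

\begin{cor}
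Let $X$ be as in Proposition~\ref{pr:maximal}, and let $\alpha,\beta\colon G\to PU(n)$ be homomorphisms. If some $G$-map $X_\alpha\to X_\beta$ is a homotopy equivalence, then $\beta$ is conjugate in $PU(n)$ to $\alpha$ or to $\bar\alpha$.
\end{cor}

\begin{proof}
Let $\hat G\subseteq U(n)\times U(n)$ be the preimage of the image of $(\alpha,\beta)$. Apply the proposition to the two projections $\hat G\to U(n)$.
\end{proof}

\subsection{The case of smaller rank}
Section~\ref{se:recover} relied on the fixed points of cyclic groups. When $H$ has smaller rank there are free linear actions, and the equivariant homotopy type of a free action depends only on the induced map of classifying spaces.

\begin{prop}
\label{pr:lower}
Let $n\geq 2$, let $H\subseteq U(n)$ be a closed subgroup of rank less than $n$, and put $X=U(n)/H$. There exist a finite cyclic group $G$ and representations $\alpha,\beta\colon G\to U(n)$ that are not projectively equivalent, such that $X_\alpha$ and $X_\beta$ are free and $G$-homotopy equivalent.
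\end{prop}

\begin{proof}
Conjugate $H$ so that a maximal torus $T_H$ of $H$ lies in the diagonal torus $T$. Choose a nonzero character $\theta\in\Z^n$ of $T$ that is trivial on $T_H$. Next choose $e\in\Z^n$ with $e_1\neq e_2$ and with $\langle\theta,\sigma e\rangle\neq 0$ for every permutation $\sigma$. Let $e'$ be obtained from $e$ by exchanging the first two entries. Finally, let $p$ and $\ell$ be distinct primes that are larger than $\#\pi_0(H)$, than every $|\langle\theta,\sigma e\rangle|$, and than every $2|e_i-e_j|$. Regard $C_p$ and $C_\ell$ as groups of roots of unity, put $G=C_p\times C_\ell$, and define
\[ \alpha(x,y)=\diag(x^{e_i}y^{e_i}),\qquad \beta(x,y)=\diag(x^{e_i}y^{e'_i}). \]

To see that both actions are free it suffices to consider elements of prime order. The image of such an element is conjugate to $\diag(x^{e_i})$, where $x$ has order $p$ or $\ell$. If it had a fixed point then it would be conjugate into $H$, hence into the identity component of $H$, and hence into $T_H$. Conjugate diagonal matrices differ by a permutation, so we would have $x^{\langle\theta,\sigma e\rangle}=1$ for some $\sigma$. This contradicts the choice of the primes.

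The restrictions of $\alpha$ and $\beta$ to $C_p$ are equal, and their restrictions to $C_\ell$ are conjugate. The inclusion $BC_p\vee BC_\ell\to BG$ is an isomorphism on integral homology and $BU(n)$ is simply connected, so obstruction theory gives $B\alpha\simeq B\beta$. The two associated bundles over $BG$ with fiber $X$ are therefore isomorphic. Pulling back to $EG$ yields a $G$-homeomorphism $EG\times X_\alpha\iso EG\times X_\beta$. As the actions are free, the projections from these spaces to $X_\alpha$ and $X_\beta$ are $G$-homotopy equivalences.

Suppose that $\alpha$ and $\beta$ were projectively equivalent. Comparing ratios of diagonal entries, we would find a permutation $\sigma$ and a sign $\epsilon$ such that, for all $i$ and $j$,
\begin{align*}
e_{\sigma(i)}-e_{\sigma(j)}&\equiv\epsilon(e_i-e_j)\pmod p,\\
e'_{\sigma(i)}-e'_{\sigma(j)}&\equiv\epsilon(e_i-e_j)\pmod\ell.
\end{align*}
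The primes are large enough that both congruences are equalities. So all entries of $e-e'$ would be the same. But the first two entries are $e_1-e_2$ and $e_2-e_1$, and these are different.
\end{proof}

\end{document}
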